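\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\ltwo{L^2(\mathbb{R})}
\def\eps{\varepsilon}
\newcommand{\scal}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{Sharp time-frequency localization of Schauder bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well a Schauder basis of $\ltwo$ can be localized in time and frequency. For $1<q\le p<\infty$, there is a unit-norm Schauder basis with bounded $p$-dispersions in time and bounded $q$-dispersions in frequency if and only if $3/q+1/p>1$. For $p=q$ the condition is $p<4$. Necessity follows from an uncertainty principle for systems with $\ell^r$ coefficient stability which, unlike that of Jaming and Powell, assumes nothing about the means. In the range of exponents known for lattice Gabor systems, every such system is a frame and is not minimal. Sufficiency is proved by a multiscale construction.
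\end{abstract}

\keywords{Balian--Low theorem, frame, Schauder basis, time-frequency localization, uncertainty principle.}
\maketitle

\section{Introduction}

Let $\widehat f(\xi)=\int f(t)e^{-2\pi it\xi}\,dt$. For $p>1$ and a unit vector $f\in\ltwo$, the \emph{$p$-dispersion} of $f$ is
$$
\Delta_p(f)=\min_{a\in\R}\Big(\int|t-a|^p|f(t)|^2\,dt\Big)^{1/2},
$$
and the \emph{$p$-mean} $\mu_p(f)$ is the minimizing $a$. We call a unit-norm system $\{e_n\}_{n=1}^\infty$ \emph{$(p,q)$-localized} if the sequences $\Delta_p(e_n)$ and $\Delta_q(\widehat{e_n})$ are bounded. Heisenberg's inequality does not restrict $p$ and $q$, but the requirement that $\{e_n\}$ generate $\ltwo$ in a stable way may do so.

Bourgain \cite{Bo} constructed a $(2,2)$-localized orthonormal basis, and Benedetto and Powell \cite{BP} did the same whenever $1/p+1/q=1$. Gr\"ochenig and Malinnikova \cite{GM}, extending an argument of Steger, proved that no Riesz basis is $(p,p)$-localized with $p>2$. For exact systems \cite[Theorem 5.2]{JP} and for frames there is no restriction. Schauder bases lie between Riesz bases and exact systems. Jaming and Powell studied them through the inequalities
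\begin{equation}\label{rs}
\forall f\in\ltwo,\qquad C_1\Big(\sum_n|\scal{f,e_n}|^s\Big)^{1/s}\le\|f\|_2\le C_2\Big(\sum_n|\scal{f,e_n}|^r\Big)^{1/r},
\end{equation}
where $C_1,C_2>0$. Their main result \cite[Theorem 4.2]{JP}, which extends \cite{Po}, says that if $qr>2$, then a $(p,q)$-localized system satisfying \eqref{rs} has unbounded means $\mu_p(e_n)$. Other collective uncertainty principles, for orthonormal and Bessel families, appear in \cite{Ma,ACM}.

That theorem leaves open whether the dispersions alone can be bounded. Results of this stronger kind are known for lattice Gabor systems, where the Zak transform applies: see Daubechies and Janssen \cite{DJ} and Heil and Powell \cite{HP} for exact systems, and Nitzan and Olsen \cite{NO} for exact systems satisfying the right half of \eqref{rs}. We answer the question for arbitrary Schauder bases. Write $p_-=\min(p,q)$ and $p_+=\max(p,q)$. For $1<p,q<\infty$,
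\begin{equation}\label{main}
\ltwo\text{ has a $(p,q)$-localized Schauder basis}\iff \frac3{p_-}+\frac1{p_+}>1 .
\end{equation}
Thus the moments of order $p$ in time and in frequency can be uniformly bounded exactly when $p<4$, whereas Riesz bases require $p\le2$. The boundary in \eqref{main} is the one found in \cite{HP,NO} for exact Gabor systems.

\subsection*{Overview and main results}
Section \ref{s:back} collects background. Section \ref{s:means} concerns the means. It gives a density theorem that contains the theorem of Jaming and Powell, and shows that their exponent is sharp.

Our first main result is Theorem \ref{t:frame} in Section \ref{s:frame}. It says that if $1<r\le2$ and
\begin{equation}\label{range}
\frac1p+\frac1q<\frac r2,\qquad \frac{r+2}{3r-2}\cdot\frac1{p_-}+\frac1{p_+}<1,
\end{equation}
then every $(p,q)$-localized system satisfying \eqref{rs} is a frame and is not minimal. This removes all Gabor structure from the theorem of Nitzan and Olsen, and gives necessity in \eqref{main}.

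Our second main result, Theorem \ref{t:basis} in Section \ref{s:basis}, gives sufficiency in \eqref{main}. It rests on a family of triangular matrices built in Section \ref{s:relay}. As in \cite{Bo}, we bring new vectors into the span by perturbing many basis elements slightly. For recent constructions of conditional bases under other structural constraints, see \cite{FLT}.

\section{Background}\label{s:back}

Throughout, $1<p,q<\infty$. Norms without subscript are $L^2$, $\ell^2$ or operator norms. The notation $\lesssim$ hides constants that depend only on parameters already fixed.

\subsection{Generating systems}
A system is a \emph{frame} if \eqref{rs} holds with $r=s=2$. It is \emph{minimal} if no element lies in the closed span of the others. The Riesz bases are the minimal frames. A complete sequence of nonzero vectors is a \emph{Schauder basis} if and only if its partial sum projections are uniformly bounded, and their least bound is the \emph{basis constant}. In particular, the columns of an invertible matrix $A$ on a finite ordered set have basis constant $\max_S\|A1_SA^{-1}\|$, where $S$ runs over the initial segments.

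We use two published results.
\begin{itemize}
\item Every unit-norm Schauder basis of $\ltwo$ satisfies \eqref{rs} for some $1<r\le2\le s<\infty$ (\cite{GG}; see \cite[Section 2.1]{JP}).
\item No Riesz basis of $\ltwo$ is $(p,p)$-localized with $p>2$ (\cite[Theorem 1.1]{GM}).
\end{itemize}

\subsection{Dispersions and Gabor coefficients}
The \emph{centers} of a $(p,q)$-localized system are the points $(a_n,b_n)=(\mu_p(e_n),\mu_q(\widehat{e_n}))$. Put
$$
\pi(a,b)f(t)=e^{2\pi ibt}f(t-a),\qquad w(x,y)=1+|x|^p+|y|^q,
$$
$$
\|f\|_{a,b}^2=\int(1+|t-a|^p)|f(t)|^2\,dt+\int|\xi-b|^q|\widehat f(\xi)|^2\,d\xi .
$$
A unit-norm system is $(p,q)$-localized if and only if $\inf_{a,b}\|e_n\|_{a,b}$ is bounded. The next lemma is standard, cf. \cite{Gr}.

\begin{lemma}\label{l:gabor}
Let $\phi$ be a Schwartz function. Uniformly in $(a,b)\in\R^2$, with sums over $(j,k)\in\Z^2$,
\begin{align*}
\sum|\scal{f,\pi(j,k)\phi}|^2\,w(j-a,k-b)&\lesssim\|f\|_{a,b}^2,\\
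\Big\|\sum y(j,k)\pi(j,k)\phi\Big\|_{a,b}^2&\lesssim\sum|y(j,k)|^2\,w(j-a,k-b).
\end{align*}
\end{lemma}

\begin{proof}
For any $\nu>0$, the Parseval and Cauchy--Schwarz inequalities give
\begin{align*}
\sum_k|\scal{f,\pi(j,k)\phi}|^2&\lesssim\int|f(t)|^2(1+|t-j|)^{-\nu}\,dt,\\
\Big|\sum_{j,k} y(j,k)\pi(j,k)\phi(t)\Big|^2&\lesssim\sum_j\Big|\sum_ky(j,k)e^{2\pi ikt}\Big|^2(1+|t-j|)^{-\nu}.
\end{align*}
With $\nu$ large, these prove the estimates for the time weights. The Fourier transform gives those for the frequency weights.
\end{proof}

Fix a real $g\in C^\infty(\R)$, supported in $[-\frac12,\frac12]$, with $\sum_{j}g(t-j/2)^2=1$. For $\lambda=(j,k,\iota)\in\Gamma=\Z^2\times\{0,1\}$ let $g_\lambda=\pi(j,k)[g(\cdot-\iota/2)]$. Then $Vf=(\scal{f,g_\lambda})_\lambda$ is an isometry from $\ltwo$ into $\ell^2(\Gamma)$. The matrix of the projection $\Pi=VV^*$ decays rapidly off the diagonal.

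\section{The distribution of the means}\label{s:means}

\begin{lemma}\label{l:sep}
If a $(p,q)$-localized system satisfies \eqref{rs}, then the number of indices $n$ with $(a_n,b_n)$ in a unit square is uniformly bounded.
\end{lemma}

\begin{proof}
Let $(a,b)$ be a corner of the square. The corresponding functions $\pi(a,b)^{-1}e_n$ lie in a fixed set $\{f:\|f\|_{0,0}\le C\}$, which is compact in $\ltwo$ (cf. \cite[Corollary 3.3]{JP}). Cover it by finitely many balls of radius $1/4$. Unit vectors in one ball have inner products of modulus at least $1/2$. So by \eqref{rs} each ball contains at most $(2/C_1)^s$ of our functions.
\end{proof}

The following proof refines the one in \cite{JP}.

\begin{theorem}\label{t:means}
Let $r,s>0$ and $0\le\kappa\le1$. Let $\{e_n\}$ be $(p,q)$-localized and satisfy \eqref{rs}. Suppose that the set $\{\lfloor a_n\rfloor:n\in\N\}$ has at most $CL^\kappa$ elements in every interval of length $L\ge1$. If $\kappa/p+1/q<r/2$, then every disc of sufficiently large radius in $\R^2$ contains a center.
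\end{theorem}

\begin{proof}
Let $f=\pi(a,b)g$. By Cauchy--Schwarz in time and in frequency, $|\scal{f,e_n}|^2\lesssim1/w_n$, where $w_n=w(a_n-a,b_n-b)$. By Lemma \ref{l:sep}, the number of $n$ with $w_n\le2^\nu$ is $O(2^{\nu(\kappa/p+1/q)})$. Hence \eqref{rs} gives
$$
1\lesssim\sum_nw_n^{-r/2}\lesssim\big(\min_nw_n\big)^{\kappa/p+1/q-r/2}.
$$
So $\min_nw_n$ is bounded, uniformly in $(a,b)$.
\end{proof}

The case $\kappa=0$ contains \cite[Theorem 4.2]{JP}. For $\kappa=1$ the hypothesis on the means is automatic. We next show that the exponent in the case $\kappa=0$ is sharp.

\begin{proposition}\label{p:sharp}
Let $r\ge1$ and $qr<2$. There is a $(p,q)$-localized Schauder basis of $\ltwo$ which satisfies \eqref{rs} with $s=2$ and has bounded means $\mu_p(e_n)$.
\end{proposition}

\begin{proof}
Choose $\alpha\in(0,\frac12)$ with $q<1+2\alpha<2/r$, and let $\varphi(t)=(\sin\pi t)^\alpha1_{[0,1]}(t)$. Since $\varphi^2$ is an $A_2$ weight on $\T$, the functions $x_k=e^{2\pi ikt}\varphi$, $k=0,1,-1,2,\dots$, form a Schauder basis of $L^2[0,1]$, see \cite{HMW}. They satisfy \eqref{rs} on that space. The left half is clear, and the right half follows from the H\"older and Hausdorff--Young inequalities because $\alpha<1/r-1/2$. Also $\|x_k\|_{0,k}\lesssim1$, since $|\widehat\varphi(\xi)|\lesssim|\xi|^{-1-\alpha}$.

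Let $z_i(t)=2^{i/2}z(2^it)$, $i\ge1$, where $z\in C_c^\infty(\frac12,1)$ has norm one. Then $\|z_i\|_{0,0}\lesssim2^{iq/2}$ and
$$
|\scal{x_k,z_i}|\lesssim2^{-i(\alpha+1/2)}(1+2^{-i}|k|)^{-q/2}.
$$
Take an orthonormal basis of $L^2(\R\setminus[0,1])$ consisting of test functions. Insert its elements into the sequence $(z_i)$ so sparsely that the merged sequence $(v_i)$ still satisfies $\|v_i\|_{0,0}\lesssim2^{iq/2}$. Let $U:L^2[0,1]\to\ltwo$ be the unitary map which sends $z_i$ to $v_i$ and fixes the vectors orthogonal to all $z_i$. Then
$$
\|Ux_k-x_k\|_{0,k}\lesssim\sum_i|\scal{x_k,z_i}|\,(2^{iq/2}+|k|^{q/2})\lesssim\sum_i2^{i(q/2-\alpha-1/2)}<\infty .
$$
So $\{Ux_k/\|\varphi\|\}$ has the stated properties.
\end{proof}

Together with Theorem \ref{t:means}, this shows that a $(p,q)$-localized Schauder basis with bounded means $\mu_p(e_n)$ exists if and only if $q<2$.

\section{Two bounded dispersions and arbitrary means}\label{s:frame}

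The proof of the next theorem adapts Sj\"ostrand's partition of unity method \cite{Sj,SS}, which transfers lower bounds for a localized matrix between $\ell^p$ spaces. Here the given bound involves two different norms, and the resulting loss determines the range \eqref{range}.

\begin{theorem}\label{t:frame}
Let $1<r\le2$ and $s>0$, and assume \eqref{range}. Every $(p,q)$-localized system satisfying \eqref{rs} is a frame for $\ltwo$ and is not minimal.
\end{theorem}

\begin{proof}
Put $\sigma=1/p+1/q$, $\delta=(1-\sigma)/2>0$ and $\theta=1/r-1/2$. Let $\alpha_1=\min(1,p\delta)$ and $\alpha_2=\min(1,q\delta)$. The inequalities $r>1$ and \eqref{range} say, respectively, that $2\theta<1$, $\theta\sigma/\delta<1$ and $\theta(1+1/(p_-\delta))<1$. Hence
$$
\tau:=\theta(1/\alpha_1+1/\alpha_2)<1 .
$$

\noindent\emph{Step I. The upper frame bound.}
Let $E$ be the matrix $E_{\lambda n}=\scal{e_n,g_\lambda}$, so that $E^*Vf=(\scal{f,e_n})_n$. Write $E=\sum_{\nu\ge0}E_\nu$, where $E_\nu$ keeps the entries with $2^\nu\le w(j-a_n,k-b_n)<2^{\nu+1}$. By Lemma \ref{l:gabor} the columns of $E_\nu$ have norm $O(2^{-\nu/2})$. By Lemma \ref{l:sep} each row has $O(2^{\nu\sigma})$ nonzero entries. So by Cauchy--Schwarz the matrix of absolute values satisfies
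\begin{equation}\label{Enu}
\big\||E_\nu|\big\|\lesssim2^{-\nu\delta}.
\end{equation}
In particular $E$ is bounded.

\medskip\noindent\emph{Step II. The lower frame bound.}
Let $R\ge2$ and $R_i=R^{1/\alpha_i}\ge R$. For $m\in\Z^2$ put
$$
\chi_m(a,b)=g(a/R_1-m_1/2)\,g(b/R_2-m_2/2).
$$
Then $\sum_m\chi_m^2=1$ and
\begin{equation}\label{lip}
\Big(\sum_m|\chi_m(a,b)-\chi_m(a',b')|^2\Big)^{1/2}\lesssim\min\Big(1,\frac{|a-a'|}{R_1}+\frac{|b-b'|}{R_2}\Big).
\end{equation}
We let $\chi_m$ act by multiplication on $\ell^2(\Gamma)$ and, through the centers, on $\ell^2(\N)$.

Let $x=Vf$. Apply \eqref{rs} to $V^*\chi_mx$ and use $\Pi x=x$. This gives
\begin{equation}\label{local}
\|\chi_mx\|\le C_2\|\chi_mE^*x\|_r+C_2\sum_\nu\|[E_\nu^*,\chi_m]x\|_r+\|[\Pi,\chi_m]x\|.
\end{equation}
We take $\ell^2$ norms in $m$. The left side becomes $\|f\|$. The sequence $\chi_mE^*x$ has $O(R_1R_2)$ nonzero terms, so by H\"older's inequality the first term on the right contributes $O(R^\tau\|E^*x\|)$. By \eqref{lip} and Minkowski's inequality, the last term contributes $O(R^{-1}\|f\|)$.

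For the middle term, note that
$$
\min(1,2^{\nu/p}/R_1)\le(2^{\nu/p}/R_1)^{\alpha_1}\le2^{\nu\delta}/R,
$$
and likewise for $q$ and $R_2$. With $\rho_\nu=\max(R,2^{\nu\delta})$, Minkowski's inequality, \eqref{Enu} and \eqref{lip} therefore give
$$
\Big(\sum_m\|[E_\nu^*,\chi_m]x\|^2\Big)^{1/2}\lesssim2^{-\nu\delta}\min(1,2^{\nu\delta}/R)\|f\|=\rho_\nu^{-1}\|f\| .
$$
The number of nonzero terms of $[E_\nu^*,\chi_m]x$ is
$$
O\big((R_1+2^{\nu/p})(R_2+2^{\nu/q})\big)=O\big(\rho_\nu^{1/\alpha_1+1/\alpha_2}\big).
$$
Passing to the $\ell^r$ norm thus costs a factor $O(\rho_\nu^\tau)$. Since $\sum_\nu\rho_\nu^{\tau-1}\lesssim R^{\tau-1}\log R$, we obtain from \eqref{local}
$$
\|f\|\lesssim R^\tau\|E^*Vf\|+R^{\tau-1}(\log R)\|f\|.
$$
For large $R$ the last term is absorbed. So $\{e_n\}$ is a frame.

\medskip\noindent\emph{Step III. The frame is not minimal.}
Otherwise it is a Riesz basis, and its synthesis operator $V^*E$ is invertible. We truncate it, as in \cite{GM}. By \eqref{Enu}, $V^*\sum_{\nu\le\nu_0}E_\nu$ is invertible for large $\nu_0$. Its columns, once normalized, form a Riesz basis that is $(3,3)$-localized by Lemma \ref{l:gabor}. This contradicts \cite[Theorem 1.1]{GM}.
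\end{proof}

For $1<r<2$, the exact Bessel Gabor systems of \cite[Theorem 2(b)]{NO} show that the theorem fails if either inequality in \eqref{range} is strictly reversed. We do not decide the boundary of \eqref{range} for a fixed $r<2$. For $r=2$ the theorem and \cite{BP} show that a $(p,q)$-localized Riesz basis exists if and only if $1/p+1/q\ge1$.

\begin{corollary}\label{c:no}
If $3/p_-+1/p_+\le1$, then no Schauder basis of $\ltwo$ is $(p,q)$-localized.
\end{corollary}

\begin{proof}
Such a basis is minimal and satisfies \eqref{rs} with some $1<r\le2$. We have $1/p+1/q\le1/2<r/2$ and $(r+2)/(3r-2)<3$. So \eqref{range} holds, contrary to Theorem \ref{t:frame}.
\end{proof}

\section{Triangular matrices with bounded basis constants}\label{s:relay}

From now on $q\le p$ and $3/q+1/p>1$. Then $q<4$ and $(q-3)(p-1)<3$, so there is $\gamma\in(0,1)$ with $\max(q,\gamma p)<3+\gamma$. Fix $\eps\le1/3$ such that $1/\eps\in\N$, $\gamma\le1-2\eps$ and
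\begin{equation}\label{eps}
(1+10\eps)\max(q,\gamma p)<3+\gamma-\eps .
\end{equation}
Put
$$
N=2^{27/\eps},\qquad h=2^{24}N,\qquad H=8h=N^{1+\eps},
$$
and let $\varrho_\ell$ be the largest power of $2$ not exceeding $N^{\gamma\ell}$.

For a point $(j,k)\in\Z^2$ we call $j$ its \emph{time} and $k$ its \emph{row}. Digits of rows are taken in base $H$; for negative rows we use residues modulo powers of $H$. If $y$ is a vector on $\Z^2$, then $y^{(t)}$ is its restriction to the points of time $t$. We write $(y\otimes y')c=\scal{c,y'}y$.

\subsection{Relays}
Let $R=N^\ell$. A \emph{relay of level $\ell$} consists of the following data.
\begin{itemize}
\item An ordered set $X$ of points with times in $[0,2R)$ and rows in $[0,H^\ell)$, all digits of these rows being less than $2h$.
\item A nonnegative, strictly lower triangular matrix $P$ on $X$. We put $G=(I-P)^{-1}\ge0$.
\item A unit vector $z\ge0$ on $X$, the \emph{port}, supported at times in $[0,R)$.
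\item For each integer $t\in[R,2R)$ a vector $B_t\ge0$ on $X$, the \emph{tap}, supported at time $t$. Its \emph{response} is $\zeta_t=G^*B_t$.
\end{itemize}
Let $K(X)$ be the convex hull of $z$ and the $\zeta_t$. We require:
\begin{itemize}
\item[(R1)] $\scal{\zeta_t,z}=1$ and $\|\zeta_t-z\|\le1/10$;
\item[(R2)] $\|\zeta_t-\zeta_{t'}\|\le2^{-d}$ if $0\le d\le\ell$ and $t,t'\in[R,R+N^{\ell-d})$;
\item[(R3)] $\|B_t\|_\infty\le N^{-\ell}$, and $\|\omega^{(j)}\|^2\le(8/N)^\ell$ for all $\omega\in K(X)$ and all $j$.
\end{itemize}
Translates of relays are also called relays. Every $\omega\in K(X)$ satisfies $\omega\ge0$, $\omega-z\perp z$, $\|\omega-z\|\le1/10$ and $\|\omega\|\le1.1$.

The meaning of the definition is as follows. If $u=(I-P)c$, then $\scal{c,B_t}=\scal{u,\zeta_t}$ is close to $\scal{u,z}$. So one fixed coordinate of $u$ can be read from $c$ at any of $R$ times, by a functional with very small entries.

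Divide the tap times into consecutive \emph{cells} of length $\varrho_\ell$. A bar, as in $\bar B_t$ and $\bar\zeta_t$, denotes the average over the cell containing $t$. If $z'$ is a vector supported at the tap times, the \emph{link} to $z'$ is the matrix
$$
\mathcal L=\sum_tz'^{(t)}\otimes\bar B_t .
$$
It satisfies $\mathcal LGu=\sum_t\scal{u,\bar\zeta_t}z'^{(t)}$, a sum of orthogonal vectors.

\subsection{Chains}
Let $X$ be a relay of level $\ell$. The translates
$$
X^i=X+\big(iR,(i\bmod2)H^\ell\big),\qquad 0\le i\le2N-2,
$$
are disjoint. We order their union by increasing $i$, and we mark the data of $X^i$ by a superscript. Given \emph{gains} $M_i>0$, the \emph{chain} is this union with the matrix
$$
P_{\rm ch}=\bigoplus_iP^i+\sum_{i\ge1}M_i\mathcal L_i,
$$
where $\mathcal L_i$ is the link from $X^{i-1}$ to $z^i$.

Each $t\in[R,2NR)$ is a tap time of exactly one $X^i$. Put $x_t=(I-P_{\rm ch}^*)^{-1}B^i_t$. If $u=(I-P_{\rm ch})c$, then $c|_{X^i}=G^i(u|_{X^i}+M_i\mathcal L_ic)$. Hence $x_t=\zeta^0_t$ for $i=0$, and for $i\ge1$
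\begin{equation}\label{rec}
x_t=\zeta^i_t+M_i\sum_{t'}\scal{\zeta_t^i,(z^i)^{(t')}}\,\bar x_{t'} .
\end{equation}
The inner products in \eqref{rec} are nonnegative and sum to $1$. By induction,
\begin{equation}\label{conv}
x_t=\sum_{i'\le i}M_{i'+1}\cdots M_i\,\omega_{i'}\qquad\text{for some }\omega_{i'}\in K(X^{i'}).
\end{equation}

\begin{lemma}\label{l:relay}
There are relays of every level.
\end{lemma}

\begin{proof}
At level $0$ take $X=\{(0,0),(1,0)\}$, in this order, with
$$
P=100\,\delta_{(1,0)}\otimes\delta_{(0,0)},\qquad z=\delta_{(0,0)},\qquad B_1=\delta_{(1,0)}/100 .
$$
Then $\zeta_1=z+\delta_{(1,0)}/100$, and (R1)--(R3) hold.

Given a relay of level $\ell$, form the chain with $M_{N-1}=100$ and all other gains equal to $1$. For a real vector $\omega$ on $X^{N-1}$ put
$$
\Lambda\omega=\sum_{t'\in[(N-1)R,NR)}\scal{\omega,(z^{N-1})^{(t')}}\,\bar x_{t'},\qquad y=\Lambda z^{N-1},\qquad z'=y/\|y\| .
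$$
Let $Z=z^0+\dots+z^{N-2}$. By \eqref{conv}, each $\bar x_{t'}-Z$ in this sum is orthogonal to $Z$ and has norm at most $\sqrt{N-1}/10$. As $y$ is a convex combination of the $\bar x_{t'}$, we get $\|y\|\ge\sqrt{N-1}$. If $\omega\perp z^{N-1}$, the coefficients in $\Lambda\omega$ sum to zero, and their moduli sum to at most $\|\omega\|$. Replacing $\bar x_{t'}$ by $\bar x_{t'}-Z$, we obtain
\begin{equation}\label{contr}
\|\Lambda\omega\|\le\|\omega\|\,\|y\|/10\qquad(\omega\perp z^{N-1}).
\end{equation}

Let $t\in[NR,2NR)$. By \eqref{rec}, the part of $x_t$ on $X^0\cup\dots\cup X^{N-2}$ is $100\Lambda\omega$ for some $\omega\in K(X^{N-1})$. By \eqref{conv}, the remaining part has norm at most $1.1\sqrt N\le2\|y\|$. So \eqref{contr} gives
$$
\Big\|\frac{x_t}{100\|y\|}-z'\Big\|\le\frac3{100}.
$$
Put $\lambda_t=\scal{x_t,z'}\ge97\|y\|\ge50\sqrt N$. The tap $B'_t=B^i_t/\lambda_t$ has response $\zeta'_t=x_t/\lambda_t$ in the chain. The map $x\mapsto x/\scal{x,z'}$ fixes $z'$ and is $3$-Lipschitz on the ball of radius $3/100$ about $z'$. Hence $z'$ and $\zeta'_t$ satisfy (R1).

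For $t\in[NR,(N+1)R)$ we have $x_t=(I+100\Lambda)\zeta_t^{N-1}$. So for two such times \eqref{contr} gives
$$
\|\zeta'_t-\zeta'_{t'}\|\le3\Big(\frac1{100}+\frac1{10}\Big)\|\zeta^{N-1}_t-\zeta^{N-1}_{t'}\|\le\frac12\|\zeta^{N-1}_t-\zeta^{N-1}_{t'}\| .
$$
This proves (R2) at level $\ell+1$ for $d\ge1$. The case $d=0$ follows from (R1).

On each $X^i$, the vectors $z'$ and $\zeta'_t$ equal an element of $K(X^i)$ times a factor in $[0,2/\sqrt N]$. Each time meets at most two of the $X^i$. So their restrictions to one time have squared norm at most $(8/N)^{\ell+1}$. Note also that $z'$ is supported at times in $[0,NR)$.

Finally, take $h$ copies of the chain, translated by $(0,2mH^\ell)$ for $0\le m<h$. Order them one after another, with no links between them. As port and taps take $h^{-1/2}$ times the sum of the copies of $z'$ and of $B'_t$. This preserves the norms and inner products computed above. The new taps have entries at most $N^{-\ell}/(50\sqrt{Nh})\le N^{-\ell-1}$. We have obtained a relay of level $\ell+1$.
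\end{proof}

From now on we use only the relays constructed in this proof. The relays of level $\ell$ that make up a relay $X$ of level $\ell+1$ are its \emph{children}. The construction shows that for each child $Y$ and each $\omega\in K(X)$,
\begin{equation}\label{child}
\omega|_Y\le\vartheta\,\omega'\quad\text{for some }\omega'\in K(Y),\qquad\vartheta=\frac2{\sqrt{Nh}}=\frac1{2048N}.
\end{equation}

\begin{lemma}\label{l:const}
The basis constants of the columns of $I-P$ are bounded independently of the level.
\end{lemma}

\begin{proof}
Let $X$ have level $\ell$, let $S$ be a nonempty initial segment, and let $c=Gu$. Since $P$ is lower triangular,
$$
(I-P)1_Sc=1_Su-1_{X\setminus S}P1_Sc .
$$
We must bound $\mathbf s=1_{X\setminus S}P1_Sc$ by a multiple of $\|u\|$. As $P$ and $G$ are nonnegative, we may assume $u\ge0$.

Let $X_0\subset X_1\subset\dots\subset X_\ell=X$ be the relays of levels $0,\dots,\ell$ that contain the last point of $S$. Let $v_m=1_{X_m}P1_{X\setminus X_m}c$. If $G_m$ is the matrix $G$ of $X_m$, then
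\begin{equation}\label{input}
c|_{X_m}=G_m(u|_{X_m}+v_m).
\end{equation}
Define
\begin{gather*}
\rho_m=\|u|_{X_{m+1}\setminus X_m}\|,\qquad \alpha_m=\max_{\omega\in K(X_m)}\scal{u,\omega},\\
\beta_m=\min\{\beta\ge0:\ v_m\le\beta\omega\text{ for some }\omega\in K(X_m)\}.
\end{gather*}
Then $\alpha_0\le2\|u\|$ and $\beta_\ell=0$. By \eqref{child},
\begin{equation}\label{alpha}
\alpha_{m+1}\le\vartheta\alpha_m+2\rho_m .
\end{equation}

The vector $v_m$ is the sum of $v_{m+1}|_{X_m}$ and the output of the link into $X_m$, if there is one. That output is bounded pointwise by the port of $X_m$ times $\max_tM_i\scal{u+v_{m+1},\bar x_t}$, where $i$ is the position of $X_m$ in its chain. By \eqref{conv}, $M_i\bar x_t\le100\sum_Y\omega_Y$ with $\omega_Y\in K(Y)$. Here $Y$ runs over fewer than $2N$ children of $X_{m+1}$, all different from $X_m$. Also $\scal{v_{m+1},\omega_Y}\le4\vartheta\beta_{m+1}$ by \eqref{child}. Hence $\beta_m$ is finite and
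\begin{equation}\label{beta}
\beta_m\le(1+800N)\vartheta\beta_{m+1}+200\sqrt{2N}\rho_m\le\tfrac12\beta_{m+1}+200\sqrt{2N}\rho_m .
\end{equation}
Since $\sum\rho_m^2\le\|u\|^2$, the recursions \eqref{alpha} and \eqref{beta} give $\sum_m(\alpha_m^2+\beta_m^2)\lesssim\|u\|^2$.

On $X_{m+1}\setminus X_m$, the vector $\mathbf s$ is supported in the children that come after $X_m$. The only link of $X_{m+1}$ that leads from $S$ into these children is the link out of $X_m$. So there $\mathbf s$ is at most $v_{m+1}$ plus the output of that link, and by \eqref{input}
$$
\|\mathbf s|_{X_{m+1}\setminus X_m}\|\le2\beta_{m+1}+100(\alpha_m+4\beta_m).
$$
On the two-point set $X_0$, \eqref{input} gives $\|\mathbf s|_{X_0}\|\lesssim\beta_0+\|u\|$. Summing the squares proves $\|\mathbf s\|\lesssim\|u\|$.
\end{proof}

\section{Well localized Schauder bases}\label{s:basis}

We keep the parameters of Section \ref{s:relay} and put $Q=N^{1+10\eps}$, a power of $2$. We start from an orthonormal basis in which the poorly localized elements are sparse and flat. It is obtained from Meyer wavelets and a Zak transform with a single singular point. Zak transforms of this kind underlie the examples of \cite{BCGP,NO}.

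\begin{lemma}\label{l:onb}
There is an orthonormal basis of $\ltwo$ consisting of the functions
$$
\pi(j,k)\phi_{\ell,i},\qquad \ell\ge1,\quad1\le i<NQ,\quad(j,k)\in N^\ell\Z\times Q^\ell\Z,
$$
such that, for every $\nu>0$ and uniformly in $\ell$, $i$ and $\lambda=(j,k,\iota)$,
\begin{equation}\label{decay}
|\scal{\phi_{\ell,i},g_\lambda}|\lesssim(NQ)^{-\ell/2}\big(1+|j|/N^\ell+|k|/Q^\ell\big)^{-\nu}.
\end{equation}
The elements of level $\ell=1$ include $\{\pi(j,2k)\phi\}_{j,k\in\Z}$ for some Schwartz function $\phi$.
\end{lemma}

\begin{proof}
The Zak transform $\mathcal Zf(t,\xi)=\sum_jf(t+j)e^{-2\pi ij\xi}$ is unitary onto $L^2([-\frac12,\frac12]^2)$. It turns $\pi(j,k)$ into multiplication by $e^{2\pi i(kt-j\xi)}$. It maps the Schwartz class onto the smooth functions satisfying
$$
F(t+1,\xi)=e^{2\pi i\xi}F(t,\xi),\qquad F(t,\xi+1)=F(t,\xi),
$$
see \cite{Gr}. Let $\eta$ be smooth and real, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. With $\kappa=1+10\eps$, put
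$$
\Theta(t,\xi)=\exp\Big(2\pi i\,\xi\,\eta\big(4t/(\sin\pi\xi)^{\kappa}\big)\Big),\qquad|t|\le\tfrac12,\quad0<\xi<1 .
$$
Outside the region $4|t|\le|\sin\pi\xi|^\kappa$, this equals $1$ for $t<0$ and $e^{2\pi i\xi}$ for $t>0$. So $\Theta$ extends, by the relations above, to a smooth unimodular function on $\R^2\setminus\Z^2$. By the chain rule, on $[-\frac12,\frac12]^2$,
\begin{equation}\label{symbol}
|\partial_t^\alpha\partial_\xi^\beta\Theta|\lesssim(|\xi|+|t|^{1/\kappa})^{-\kappa\alpha-\beta}.
\end{equation}

Identify $L^2(\T)$, through the Fourier transform, with the central space of a smooth Meyer multiresolution analysis \cite{Da}. This gives subspaces with $\mathcal V_0=L^2(\T)$ and $\mathcal V_{m-1}=\mathcal V_m\oplus\mathcal W_m$. The spaces $\mathcal V_m$ and $\mathcal W_m$ have orthonormal bases $\{\Phi_m(x)e^{2\pi i2^mnx}\}_{n\in\Z}$ and $\{\Psi_m(x)e^{2\pi i2^mnx}\}_{n\in\Z}$, where $\Phi_0=1$. The functions $\Phi_m$ and $\Psi_m$ are smooth, with derivatives of order $\alpha$ of size $O(2^{m(\alpha+1/2)})$. Both vanish for $2^{1-m}<|x|\le\frac12$, and $\Psi_m$ vanishes for $|x|<2^{-m}/3$.

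Write $Q=2^a$ and $N=2^b$. Let $U_\ell=\mathcal V_{a\ell}\otimes\mathcal V_{b\ell}$, with $t$ the first variable. Then $U_0=L^2(\T^2)$, $\bigcap U_\ell=\{0\}$, and
$$
U_{\ell-1}\ominus U_\ell=\bigoplus_{a(\ell-1)<m\le a\ell}\mathcal W_m\otimes\mathcal V_{b(\ell-1)}\ \oplus\bigoplus_{b(\ell-1)<m\le b\ell}\mathcal V_{a\ell}\otimes\mathcal W_m .
$$
The product bases of these summands consist of the functions $e^{2\pi i(kt-j\xi)}F_{\ell,i}$, with $i,j,k$ as in the statement. Each $F_{\ell,i}$ is supported where $|\xi|+|t|^{1/\kappa}$ is comparable to $N^{-\ell}$, a set of measure $O((NQ)^{-\ell})$. It satisfies
$$
|\partial_t^\alpha\partial_\xi^\beta F_{\ell,i}|\lesssim(NQ)^{\ell/2}Q^{\ell\alpha}N^{\ell\beta}.
$$
By \eqref{symbol}, $\Theta F_{\ell,i}$ satisfies the same bounds.

Put $\phi_{\ell,i}=\mathcal Z^{-1}(\Theta F_{\ell,i})$. Since $|\Theta|=1$, we obtain an orthonormal basis. The inner products in \eqref{decay} are the Fourier coefficients of the periodic functions $\Theta F_{\ell,i}\overline{\mathcal Zg_{(0,0,\iota)}}$, so \eqref{decay} follows by integration by parts. The summand $\mathcal W_1\otimes\mathcal V_0$ gives the last assertion, with $\phi=\mathcal Z^{-1}(\Theta\Psi_1(t))$.
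\end{proof}

\begin{theorem}\label{t:basis}
If $1<p,q<\infty$ and $3/p_-+1/p_+>1$, then $\ltwo$ has a $(p,q)$-localized Schauder basis.
\end{theorem}

\begin{proof}
By applying the Fourier transform we may assume $q\le p$. For each element $v$ of high level in Lemma \ref{l:onb}, we shall replace $v$ and finitely many of the functions $\pi(j,2k)\phi$ by equally many well localized functions.

\medskip\noindent\emph{Step I. A finite block.}
Fix $L\ge1$. For $0\le m<L$, let $W_m$ be the chain built from the relay of level $m$, with $M_1=100N$ and all other gains equal to $1$. As its port we take the port of its first relay. As its taps we take $B^i_t/M_1$ for $t\in[N^{m+1},2N^{m+1})$, with cells of length $\varrho_m$. By \eqref{conv}, their responses lie within $1/10+2\sqrt{2N}/M_1\le1/5$ of the port. Let $W_L$ be the relay of level $L$.

Put $\tau_m=N+\dots+N^m$ and $\tau_0=0$. Translate $W_m$ by $(\tau_m,2hH^m)$ for $m<L$, and $W_L$ by $(\tau_L,0)$. Call the ports $z_0,\dots,z_L$. Then $z_{m+1}$ is supported at the tap times of $W_m$, so the link $\mathcal L^m$ from $W_m$ to $z_{m+1}$ is defined. The sets $W_m$ are disjoint, because the digit in position $m$ is at least $2h$ on $W_m$ and less than $2h$ on the later sets. Their union $Y$ has times in $[0,4N^L)$ and rows in $[0,H^L)$, with all digits less than $H/2$.

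Add one index $*$, regarded as located at $(0,0)$, and put $Y_*=\{*\}\cup Y$. On $\ell^2(Y_*)$ define
$$
A=1\oplus\bigoplus_{m\le L}(I-P_{W_m}).
$$
The columns of $A$ have norm at least $1$, and their basis constant is bounded independently of $L$. For $W_L$ this is Lemma \ref{l:const}. For $m<L$, write $I-P_{W_m}=(I-\mathcal N)\bigoplus_i(I-P^i)$. Here $\mathcal N=\sum_iM_i\mathcal L_iG^{i-1}$ satisfies $\|\mathcal N\|\le200N$ and $\mathcal N^{2N-1}=0$. So $I-\mathcal N$ and its inverse are uniformly bounded, and Lemma \ref{l:const} applies again.

Define $D:\ell^2(Y_*)\to\ell^2(Y)$ by
$$
Dc=(Ac)|_Y+2c(*)z_0+2\sum_{m<L}\mathcal L^mc .
$$
From now on $B_t$ and $\zeta_t$ denote the taps and responses of $W_L$, and $t_0$ is its first tap time. We claim that
\begin{equation}\label{T}
Tu=\big(DA^{-1}u,\ 2\scal{u,\zeta_{t_0}}\big)\in\ell^2(Y)\oplus\C\quad\text{satisfies}\quad\|T\|\le4,\ \ \|T^{-1}\|\le2 .
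\end{equation}
Replacing every response by the corresponding port turns $T$ into
$$
T_0u=\Big(u|_Y+2u(*)z_0+2\sum_{m<L}\scal{u,z_m}z_{m+1},\ 2\scal{u,z_L}\Big).
$$
The errors have orthogonal domains and orthogonal ranges, so $\|T-T_0\|\le2/5$. On the orthogonal complement of $\delta_*,z_0,\dots,z_L$, the map $T_0$ is the identity. On their span it is twice a unitary map onto $\operatorname{span}(z_0,\dots,z_L)\oplus\C$, plus a contraction into that space. Thus $\|T_0\|\le3$ and $\|T_0^{-1}\|\le1$, which proves \eqref{T}.

Next we claim that, for each $x\in Y_*$ located at $(j_x,k_x)$,
\begin{equation}\label{col}
\sum_{j,k}|D\delta_x(j,k)|^2\,w(j-j_x,k-k_x)\lesssim1 .
\end{equation}
Apart from boundedly many bounded entries at bounded distance from $x$, the column $D\delta_x$ is a sum of columns of links. For each $m$, at most two of these links use the taps of a relay of level $m$. The averaged taps of such a link vanish at $x$ except for $t$ in one cell, where by (R3) they are at most $N^{-m}/\varrho_m$. So its column is supported within $\varrho_m$ of $x$ in time and within $O(H^m)$ in row. By (R3) again, the squared norm of this column is $O\big((N^{-m}/\varrho_m)^2\varrho_m(8/N)^m\big)$. Its squared weighted norm is therefore
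$$
\lesssim8^mN^{-3m}\varrho_m^{-1}(\varrho_m^p+H^{mq})\lesssim N^{m(\eps-3-\gamma+(1+\eps)\max(q,\gamma p))}.
$$
By \eqref{eps} this decays geometrically in $m$, and \eqref{col} follows.

\medskip\noindent\emph{Step II. Placing the blocks.}
Let $\ell_0\ge1$ be large. For $\ell>\ell_0$ put $d=\lceil\eps\ell\rceil$ and $L=\ell+2d$. Then $L+1\le(1+3\eps)\ell$ and $\varrho_L\le N^{L-d}$.

To each element $v=\pi(j_v,k_v)\phi_{\ell,i}$ with $\ell>\ell_0$ we assign a translate $Y_v$ of the block with parameter $L$. Let $J_v$ be the set of the first $N^{L-d}$ tap times of its relay $W_L$; this is a union of cells. We choose the time shift so that
$$
J_v=[\,j_v-N^{\ell+d}/2,\ j_v+N^{\ell+d}/2).
$$
The row shift $k'$ is required to satisfy
$$
k'\equiv H^{L+1}/2\pmod{H^{L+1}},\qquad k_v\le2k'<k_v+Q^\ell .
$$
Since $H^{L+1}\le N^{(1+5\eps)\ell}$, there are more than $4N^{2d}\cdot NQ$ such integers when $\ell_0$ is large. So for each $\ell$ and $k_v$ we can let $k'$ be an injective function of the pair formed by $i$ and $j_v/N^\ell\bmod4N^{2d}$.

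The sets $Y_v$ are disjoint. At a fixed level, two blocks either have different $k'$ and hence different rows, or have time shifts that differ by a nonzero multiple of $4N^L$. For levels $\ell<\ell'$, the digit in position $L=L(\ell)$ equals $H/2$ on the first block and is less than $H/2$ on the second.

\medskip\noindent\emph{Step III. An isomorphism onto $\ltwo$.}
Let $\mathcal Jy=\sum y(j,k)\pi(j,2k)\phi$; this is an isometry on $\ell^2(\Z^2)$. Let $\mathcal B_0$ consist of the basis elements of level at most $\ell_0$ that are not of the form $\mathcal J\delta_x$ with $x\in\bigcup Y_v$. Put
$$
\mathcal H=\overline{\operatorname{span}}\,\mathcal B_0\ \oplus\ \bigoplus_v\ell^2(Y_{v,*}).
$$
Define $\mathcal T_0,\mathcal T:\mathcal H\to\ltwo$ to be the identity on the first summand, and for $u\in\ell^2(Y_{v,*})$ set
\begin{align*}
\mathcal T_0u&=\mathcal JDA^{-1}u+2\scal{u,\zeta_{t_0}}v,\\
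\mathcal Tu&=\mathcal JDA^{-1}u+2\sum_{t\in J_v}\scal{u,\bar\zeta_t}\,V^*(Vv)^{(t)}.
\end{align*}
Here $(Vv)^{(t)}$ keeps the coefficients with $j=t$. By \eqref{T} and Step II, $\mathcal T_0$ is an isomorphism onto $\ltwo$ with $\|\mathcal T_0^{-1}\|\le2$.

Since $v=V^*Vv$, the function $(\mathcal T-\mathcal T_0)u$ is $V^*$ applied to an array whose entry at $\lambda=(j,k,\iota)$ is
$$
2\scal{u,\bar\zeta_j-\zeta_{t_0}}Vv(\lambda)\ \text{ if }j\in J_v,\qquad-2\scal{u,\zeta_{t_0}}Vv(\lambda)\ \text{ if }j\notin J_v .
$$
In the first case $\|\bar\zeta_j-\zeta_{t_0}\|\le2^{-d}$ by (R2). In the second case $|j-j_v|/N^\ell\ge N^d/2$. So in both cases, by \eqref{decay}, the entry is
$$
\lesssim2^{-d}\|u\|\,(NQ)^{-\ell/2}\big(1+|j-j_v|/N^\ell+|k-k_v|/Q^\ell\big)^{-3}.
$$
The kernel that multiplies $2^{-d}\|u\|$ has sum $O((NQ)^{\ell/2})$ over $\lambda$, and sum $O((NQ)^{-\ell/2})$ over all $v$ of level $\ell$. By Schur's test, $\mathcal T-\mathcal T_0$ has norm $O(2^{-\eps\ell})$ on the sum of the blocks of level $\ell$. The constant does not depend on $\ell_0$. Hence $\|\mathcal T-\mathcal T_0\|\le1/4$ for large $\ell_0$, and $\mathcal T$ is an isomorphism onto $\ltwo$.

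\medskip\noindent\emph{Step IV. The basis.}
List the elements of $\mathcal B_0$ and the columns of the matrices $A$ in one sequence, keeping the columns of each block consecutive and in their order. The summands of $\mathcal H$ are orthogonal and the basis constants of the blocks are uniformly bounded. So this sequence is a Schauder basis of $\mathcal H$. Its image under $\mathcal T$ is a Schauder basis of $\ltwo$ whose norms are bounded below.

It remains to bound the moments. The elements of $\mathcal B_0$ are time-frequency shifts of finitely many Schwartz functions. The other elements are
$$
\mathcal TA\delta_x=\mathcal JD\delta_x+2\sum_{t\in J_v}\bar B_t(x)\,V^*(Vv)^{(t)},\qquad x\in Y_{v,*}.
$$
We estimate both terms in the norm $\|\cdot\|_{j_x,2k_x}$, using Lemma \ref{l:gabor}. The first term is bounded by \eqref{col}. In the second, only the cell containing $j_x$ contributes, and there $\bar B_t(x)\le N^{-L}/\varrho_L$. Since $|2k_x-k_v|\lesssim Q^\ell$, \eqref{decay} gives for each $t$ in that cell
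$$
\sum_{k,\iota}|Vv(t,k,\iota)|^2\,w(t-j_x,k-2k_x)\lesssim N^{-\ell}(\varrho_L^p+Q^{\ell q}).
$$
So the squared norm of the second term is
$$
\lesssim N^{-2L}\varrho_L^{-1}N^{-\ell}(\varrho_L^p+Q^{\ell q})\lesssim N^{\ell(-3-\gamma+(1+10\eps)\max(q,\gamma p))}\le1,
$$
by \eqref{eps}. After normalization, the basis is $(p,q)$-localized.
\end{proof}

Corollary \ref{c:no} and Theorem \ref{t:basis} together prove \eqref{main}.

\end{document}
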